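\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbf{T}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hcs}{H_{\rm cs}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{\textbf{BQP-completeness of soft-gluon interferences\\ in perturbative QCD}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Quantum computers can sum and interfere Feynman diagrams, and it has been suggested that this gives them an advantage in perturbative Quantum Chromodynamics (QCD).
In this article we prove that there is a superpolynomial advantage, unless all quantum computations can be simulated efficiently on a classical computer.
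We consider the production of $n$ heavy quarks and antiquarks, with the leading soft logarithms summed to all loops in full colour.
A quantum computer estimates the colour-summed squared amplitude in polynomial time, without a pre-computed list of diagrams.
We show that this task is BQP-complete, already at a precision of $0.05$ in units of the Born result.
The proof encodes an arbitrary quantum circuit in the velocities of the quarks.
It is a worst-case result, and its instances have small relative velocities.
We also show that the diagram-by-diagram circuits proposed earlier give at most a polynomial speedup.
\end{abstract}

\tableofcontents

\section{Introduction}

Predictions for high-energy colliders rest on scattering amplitudes in Quantum Chromodynamics (QCD), calculated as series in the strong coupling $\alpha_s$.
An amplitude is a sum of Feynman diagrams,
\begin{equation}\label{eq:sum}
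\A=\sum_m C_mK_m ,
\end{equation}
with colour factors $C_m$ and kinematic factors $K_m$, and observables require its colour-summed square $|\A|^2$.
The number of diagrams and the dimension of colour space both grow at least exponentially with the number $n$ of partons.
The colour state nevertheless fits into $O(n)$ qubits, so one may hope that a quantum computer avoids this growth.

Chawdhry, Pellen and Williams~\cite{CPW}, building on Ref.~\cite{CP}, gave circuits that return $|\A|^2$ as a measurement probability.
A small sorting network generates all diagrams related by permutations of identical particles, and they interpreted this as a hint of quantum advantage.
Their kinematic factors are supplied classically, while Ref.~\cite{BMV} includes those of maximally helicity-violating amplitudes in the circuit.
Most recently, Araz \textit{et al.}~\cite{Araz} constructed a full-colour quantum parton shower for massless partons, with a cost per emission attempt linear in $n$.
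Classical methods have also advanced, with faster exact colour sums~\cite{FHS}, exact soft evolution for fifteen gluons~\cite{Charg} and tensor-network showers~\cite{TN}.

To our knowledge, the case for a quantum advantage has so far rested on counting diagrams or colour states, which does not exclude a better classical algorithm.
Exact tree-level colour sums are known to be hard~\cite{Thasci,Zhang}.
Those results are reductions from the permanent, which quantum computers are not expected to evaluate efficiently either.
What is needed is a quantity that is both efficiently computable on a quantum computer and classically hard.

Here we show that a standard quantity has both properties.
It is the squared amplitude for heavy-quark production, evolved with the one-loop soft anomalous dimension matrix.
We prove that estimating it is complete for BQP, the class of problems solvable in quantum polynomial time.
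A polynomial-time classical algorithm for it would therefore imply $\mathrm{BQP}=\mathrm{BPP}$, where BPP is classical randomised polynomial time.

In Sec.~\ref{sec:classical} we explain why the circuits of Ref.~\cite{CPW} cannot give such an advantage.
In Sec.~\ref{sec:allloop} we define the amplitude, state the result and give the quantum algorithm.
The hardness proof follows in three steps.
Section~\ref{sec:encoding} encodes interacting qubits in colour, Sec.~\ref{sec:circuits} makes them run a circuit, and Sec.~\ref{sec:readout} reads the answer from the squared amplitude.
All results are analytic.

Our work belongs to a wider effort to classify physical problems by their complexity.
The closest result in field theory is the BQP-completeness of a scalar theory driven by spacetime-dependent sources~\cite{JKLP}.
Encoding qubits in singlets of a few spins is a known idea~\cite{Kempe}, and it underlies the universality of Heisenberg Hamiltonians with freely chosen couplings~\cite{CMP,PM}.
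In our problem there are no sources and the couplings are not free: all $n(n-1)/2$ pairs interact, with strengths fixed by $3n$ velocity components.

\section{Classical simulation of diagram-by-diagram interference}\label{sec:classical}

Consider $N_D$ diagrams with $N_{g_I}$ internal gluons, $N_{g_E}$ external gluons, $N_{q_I}$ quark loops and $N_{q_E}$ open quark lines.
The circuits of Ref.~\cite{CPW}, including those based on sorting networks, succeed with probability
\begin{equation}\label{eq:PCPW}
P_{\rm succ}=\frac{|\A|^2}{\mathcal N^2N_D\sum_m|K_m|^2},
\qquad
\mathcal N=3^{N_{q_I}+N_{q_E}/2}\,8^{N_{g_I}+N_{g_E}/2}.
\end{equation}
Diagrams with unequal numbers of internal particles are reduced there to this case by rescaling the $K_m$.
We estimate $P_{\rm succ}$ by sampling, in the spirit of Ref.~\cite{VdN}.

Fix the colours $a$ of the external gluons and $b$ of the internal gluons.
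The colour factor of diagram $m$ is then a product of structure constants of modulus at most 1, loop traces of modulus at most 3, and one $3\times3$ matrix of operator norm at most 1 per open line.
After division by $3^{N_{q_I}+N_{q_E}/2}$ it is a vector $\ket{\phi_m(a,b)}$ in the external quark indices, of norm at most 1.
Draw $m,m',a,b,b'$ independently and uniformly, and set
\begin{equation}
y=\frac{N_D\,K_m^*K_{m'}}{\sum_l|K_l|^2}\,\braket{\phi_m(a,b)|\phi_{m'}(a,b')}.
\end{equation}
The remaining powers of 8 in $\mathcal N^2$ turn the gluon colour sums into averages, so $\mathbb E\,y=P_{\rm succ}$.
Since $\mathbb E|K_m|^2=\sum_l|K_l|^2/N_D$, we also have $\mathbb E|y|^2\le1$.

Each sample requires a product of traces of $3\times3$ matrices, two kinematic factors, and the normalisation that the circuit also needs.
Thus $O(P_{\rm succ}^{-2})$ classical samples give $|\A|^2$ to a fixed relative error.
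The circuits use of order $P_{\rm succ}^{-1}$ shots, or $P_{\rm succ}^{-1/2}$ repetitions with amplitude estimation~\cite{BHMT}.
Their speedup is therefore at most polynomial, however many diagrams are generated.
The cause is the denominator in Eq.~\eqref{eq:PCPW}, and we now turn to a sum of diagrams that can be evaluated without it.

\section{Interference of soft-gluon exchanges at all loops}\label{sec:allloop}

\subsection{The amplitude}

Let a colourless initial state produce $n/2$ massive quarks and $n/2$ massive antiquarks, with distinct three-velocities $v_i$ and colour charges $\T_i$.
The relative speeds $\beta_{ij}=\tanh\chi_{ij}$ are given by
\begin{equation}\label{eq:beta}
\beta_{ij}^2=\frac{|v_i-v_j|^2-|v_i\times v_j|^2}{(1-v_i\cdot v_j)^2}.
\end{equation}
We work throughout in the space of overall colour singlets, with $N_c=3$ and $C_F=4/3$.
On this space the one-loop soft anomalous dimension~\cite{CDT,BN} is $\Gamma=(\alpha_s/\pi)(R+i\pi C)$, where
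\begin{equation}\label{eq:RC}
R=-\sum_{i<j}(\chi_{ij}\coth\chi_{ij}-1)\,\T_i\cdot\T_j,
\qquad
C=\sum_{i<j}\frac{\T_i\cdot\T_j}{\beta_{ij}}.
\end{equation}
The operator $R$ describes the loss of probability to radiation, and $C$ describes Coulomb exchange.
Evolving a normalised Born colour state $\ket{\A_0}$ from a scale $Q$ down to $Q_0$ gives
\begin{equation}\label{eq:W}
\ket{\A}=e^{-\xi(R+i\pi C)}\ket{\A_0},
\qquad W=\braket{\A|\A},
\qquad \xi=\int_{Q_0}^Q\frac{d\mu}{\mu}\frac{\alpha_s(\mu)}{\pi}.
\end{equation}
Here $W$ is the leading-logarithmic colour-summed squared amplitude in units of the Born result.
It is also the no-emission probability of an amplitude-level soft-gluon shower~\cite{AM}.
We take $\ket{\A_0}$ to be a single colour flow, \textit{i.e.}\ a product of quark--antiquark singlets.

Define $k_{ij}=(\chi_{ij}-i\pi)\coth\chi_{ij}-1$ and $\Lambda=\sum_{i<j}|k_{ij}|$.
Expanding the exponential yields
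\begin{equation}
\ket{\A}=\sum_{L\ge0}\frac{\xi^L}{L!}\sum_{i_1<j_1}\cdots\sum_{i_L<j_L}
k_{i_Lj_L}\cdots k_{i_1j_1}\,(\T_{i_L}\cdot\T_{j_L})\cdots(\T_{i_1}\cdot\T_{j_1})\ket{\A_0}.
\end{equation}
This has the form of Eq.~\eqref{eq:sum}, and it contains every ordering of any number of exchanged gluons.
Orders beyond $L=O(\xi\Lambda+\log(1/\delta))$ contribute less than $\delta$.

The operator $R$ is positive semidefinite.
To see this, let $\hat v_i$ be the four-velocities, let $\hat k$ be a null vector of unit energy, and put $\mathbf J=\sum_i\T_i\,\hat v_i/(\hat v_i\cdot\hat k)$.
The angular average of $\hat v_i\cdot\hat v_j/[(\hat v_i\cdot\hat k)(\hat v_j\cdot\hat k)]$ is $\chi_{ij}\coth\chi_{ij}$ for $i\neq j$, and $1$ for $i=j$.
Colour conservation then shows that $2R$ is the angular average of $-\mathbf J^\nu\cdot\mathbf J_\nu$.
It also gives $\hat k_\nu\mathbf J^\nu=0$ on singlets, so only the two transverse components contribute, both non-negatively.

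An instance of our problem consists of rational velocities, a colour flow and $\xi$.
Hardness refers to promise problems and to classical polynomial-time reductions.

\begin{theorem}
\leavevmode
\begin{enumerate}
\item[(i)] $W$ can be estimated to additive error $\delta$, with probability at least $2/3$, from $O(\delta^{-2})$ runs of circuits with $\widetilde O\big(n^2(1+\xi\Lambda/\delta)\big)$ gates. The tilde hides logarithms.
\item[(ii)] It is BQP-hard to decide whether $W>0.44$ or $W<0.31$, given that one of these holds.
\item[(iii)] For every fixed $\xi>0$, it is BQP-hard to estimate the emission probability $1-W$ to a relative error of $10\%$, even when $1-W\ge1/\mathrm{poly}(n)$.
\end{enumerate}
Parts (ii) and (iii) hold for instances with $\xi\Lambda\le\mathrm{poly}(n)$. On these instances both problems are BQP-complete by part (i).
\end{theorem}

Part (i) applies known tools, and a related dilation of the no-emission operator appears in Ref.~\cite{Araz}.
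Parts (ii) and (iii) are the main new results.

\subsection{Quantum algorithm}

An, Liu and Lin~\cite{ALL} proved that, for $R$ positive semidefinite and $C$ Hermitian,
\begin{equation}
e^{-\xi(R+i\pi C)}=\int_{-\infty}^{\infty}\frac{dk}{\pi(1+k^2)}\,U_k,
\qquad U_k=e^{-i\xi(kR+\pi C)}.
\end{equation}
Hence $W$ is the mean of $\mathrm{Re}\bra{\A_0}U_k^\dagger U_{k'}\ket{\A_0}$ over two independent Cauchy variables.
With two qubits per parton, it is obtained as follows.
\begin{enumerate}
\item Draw $k$ and $k'$. If either exceeds $8/\delta$ in modulus, record 0 and stop.
\item Prepare a singlet on each colour-connected pair, and put one ancilla qubit in an equal superposition.
\item Apply $U_k$ controlled on the ancilla being $\ket0$, and $U_{k'}$ controlled on it being $\ket1$, each to accuracy $\delta/16$.
\item Apply a Hadamard gate to the ancilla and measure it. Record $+1$ for outcome 0 and $-1$ for outcome 1.
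\end{enumerate}
The cut and the circuit errors together bias the record by at most $\delta/2$, so $O(\delta^{-2})$ runs suffice.
The generator $kR+\pi C$ is a sum of $O(n^2)$ Pauli strings on at most four qubits each, with coefficients of total modulus $O(\Lambda/\delta)$.
Qubitisation~\cite{LC} implements $U_k$ with $O(\xi\Lambda/\delta+\log(1/\delta))$ calls to a block encoding of $\widetilde O(n^2)$ gates.
This proves part (i).
The only kinematic input is the list of $n(n-1)/2$ numbers $k_{ij}$.
The dependence on $\delta$ can be improved further with Ref.~\cite{LS}.

\section{Encoding of qubits in colour}\label{sec:encoding}

We write $v_i=\lambda u_i$ with small $\lambda$.
The operator $\lambda C$ is then close to the Coulomb energy of static colour charges at the points $u_i$, and we use this language below.
We repeatedly use Duhamel's inequality: if $e^{-xG}$ is a contraction for $x\ge0$, then
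\begin{equation}\label{eq:duhamel}
\|\psi(x)-e^{-xG}\psi(0)\|\le\int_0^x\|\dot\psi(x')+G\psi(x')\|\,dx' .
\end{equation}
The same bound holds for time-dependent unitary evolution.
The letter $c$ denotes positive numerical constants, which may change from line to line.

\subsection{4-parton example}

A \emph{quartet} consists of quarks $1,3$ and antiquarks $2,4$.
Its singlet space is a qubit, spanned by the normalised flows $\ket f=(12)(34)$ and $\ket{f'}=(14)(32)$, with $\braket{f|f'}=1/3$.
On this space the channel Casimirs $S_j=(\T_1+\T_j)^2$ obey
\begin{equation}
S_2=3\,(1-\ket f\!\bra f),\qquad S_4=3\,(1-\ket{f'}\!\bra{f'}),\qquad S_2+S_3+S_4=\tfrac{16}{3}.
\end{equation}
Colour conservation gives $\T_1\cdot\T_2=\T_3\cdot\T_4=S_2/2-C_F$, and likewise in the other channels.
For any couplings $J_{ij}$ it follows that
\begin{equation}\label{eq:tune}
\sum_{i<j}J_{ij}\T_i\cdot\T_j=\tfrac12\big[(J_{12}+J_{34})S_2+(J_{13}+J_{24})S_3+(J_{14}+J_{23})S_4\big]+\text{const}.
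\end{equation}
The two singlets are degenerate when the three sums of couplings are equal.
By changing $J_{12}$ and $J_{13}$ one can then add any real symmetric $2\times2$ matrix, up to a multiple of the identity.
We use quartets of two shapes.

\paragraph{Satellites.}
A satellite is a small regular tetrahedron.
Its vertices are proportional to $e_1=(1,1,1)$ and to $e_2,e_3,e_4$, which are $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$ in any chosen order.
Let $\mu(j)\in\{x,y,z\}$ be the axis on which $e_j$ is positive, for $j=2,3,4$.
The colour dipole $\D^\mu=\sum_ie_i^\mu\T_i$ maps singlets to octets, and $\D^{\mu(j)}$ acts on singlets as $2(\T_1+\T_j)$.
For $j\ne k$, colour conservation gives $(\T_1+\T_j)\cdot(\T_1+\T_k)=\T_1\cdot\sum_i\T_i=0$ on singlets.
Therefore
\begin{equation}\label{eq:DD}
\D^{\mu(j)}\cdot\D^{\mu(k)}=4\,\delta_{jk}\,S_j \quad\text{on singlets}.
\end{equation}
We use Pauli matrices $\tau^{x,y,z}$ in the basis proportional to $\ket f\pm\ket{f'}$. In this basis
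\begin{equation}\label{eq:tau}
S_3=\tfrac73+\tau^z,\qquad S_{2,4}=\tfrac12(3-\tau^z)\mp\sqrt2\,\tau^x,
\end{equation}
and $\ket f$ has Bloch vector $(2\sqrt2/3,\,0,\,1/3)$.

\paragraph{The hub.}
The hub is a larger, irregular tetrahedron, with vertices
\begin{equation}
u_{1,2}=\Big(\pm\tfrac{3}{2\sqrt2},\,\pm\tfrac{3}{2\sqrt2},\,\tfrac{23}{2\sqrt{19}}\Big),
\qquad
u_{3,4}=\Big(\pm\tfrac{3}{\sqrt2},\,\mp\tfrac{3}{\sqrt2},\,\tfrac{2}{\sqrt{19}}\Big).
\end{equation}
All four lie at distance $\ell=\sqrt{175/19}$ from the origin.
The edge $12$ has length 3, the edge $34$ has length 6, and the other four have length 4.
Since $\frac13+\frac16=\frac14+\frac14$, its singlets are degenerate for $J_{ij}=1/|u_i-u_j|$.
For the hub we use Pauli matrices $X,Y,Z$ in the real basis with $\ket0=\ket f$, so that $S_2=3\ket1\!\bra1$.

Let $\D_0^\mu=\sum_iu_i^\mu\T_i$ be the dipole of the hub, and let $F_\mu=\D_0^\mu\cdot\D_0^\mu$ on singlets, with no sum over $\mu$.
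We have $(\T_1-\T_2)^2=(\T_3-\T_4)^2=\frac{16}3-S_2$ and $(\T_1-\T_2)\cdot(\T_3-\T_4)=S_3-S_4$, and hence
\begin{equation}\label{eq:F}
F_{x,y}=30-\tfrac{45}{8}S_2\pm\tfrac92(S_3-S_4),\qquad F_z=\tfrac{19}{4}S_2 .
\end{equation}
Two consequences will be needed.
First, $F_x-F_y$ and $F_z-F_x$ span the same space as $X$ and $Z$, modulo the identity.
Second,
\begin{equation}\label{eq:R0}
R_0\equiv\tfrac13(F_x+F_y+F_z)=20\,\ket0\!\bra0+\tfrac{27}{2}\,\ket1\!\bra1 .
\end{equation}
We will see that $\lambda^2R_0$ is the radiation operator of the hub.
Its two states thus have the same Coulomb energy but radiate at different rates.

\subsection{Generalisation to many quartets}

We now place $N$ satellites near the centre of one hub, so that $n=4(N+1)$.
The Born state $\ket{\A_0}$ is the colour flow in which every quartet is in $\ket f$.
The hub polarises each satellite, giving a colour van der Waals interaction~\cite{Peskin}.
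We will show that the result is the central-spin Hamiltonian
\begin{equation}\label{eq:Hcs}
\Hcs=h_0+\sum_{a=1}^N\Big(\frac{\omega_a}{2}\tau_a^z-g_a\Phi_a\Big),
\qquad
\Phi_a=\sum_{j=2}^4F_{\mu_a(j)}\otimes S_{j,a}.
\end{equation}
The real combination $h_0$ of $X$ and $Z$, the frequencies $\omega_a$, the couplings $g_a>0$ and the axis assignments $\mu_a$ can all be chosen freely.
By Eq.~\eqref{eq:tau},
\begin{equation}\label{eq:Phi}
\Phi_a=B_a+B_a'\tau_a^z+G_a\tau_a^x,\qquad G_a=\sqrt2\,\big(F_{\mu_a(4)}-F_{\mu_a(2)}\big),
\end{equation}
where $B_a$ and $B_a'$ are real symmetric hub operators of bounded norm.

\begin{lemma}\label{lem:vel}
Let $T\ge1$, and let $p$ be an upper bound on $N$, $T$, $\|h_0\|$, $|\omega_a|$, $g_a$ and $1/g_a$.
There is an inverse polynomial $\ep_0(p)$ with the following property.
For $0<\lambda\le\ep\le\ep_0$ one can compute, in time polynomial in $p$ and $\log(1/\lambda)$, velocities with $\Lambda\le\mathrm{poly}(p)/(\lambda\ep)$ such that
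\begin{equation}\label{eq:lem1}
\big\|(R/\lambda^2-r)\,e^{-it\lambda C/\ep^3}\ket{\A_0}\big\|
\le\big\|(R_0-r)\,e^{-it\Hcs}\ket{\A_0}\big\|+0.01
\end{equation}
for all $0\le t\le T$ and $r\in\{27/2,\,20\}$.
\end{lemma}

\begin{proof}
In this proof, $O(\ep^k)$ means a norm bounded by $\ep^k$ times a fixed polynomial in $p$.

\emph{Choice of velocities.}
Let $\rho=c/p^3$ with $c$ small.
Satellite $a$ has centre $w_a=(a\rho/N,0,0)$ and nominal vertices $w_a+\ep_ae_i$, where
\begin{equation}\label{eq:size}
\frac{2\sqrt2}{3}\,\ep_a^3=\ep^3\ell^6g_a .
\end{equation}
By Eq.~\eqref{eq:beta}, we have exactly $\lambda C=\sum_{i<j}\T_i\cdot\T_j/d(u_i,u_j)$, with
\begin{equation}\label{eq:d}
d(u,u')=\frac{\sqrt{|u-u'|^2-\lambda^2|u\times(u'-u)|^2}}{1-\lambda^2\,u\cdot u'}.
\end{equation}
We adjust the vertices so that the six couplings $J_{ij}=1/d(u_i,u_j)$ within each quartet take prescribed values.
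In satellite $a$ they all equal $1/(2\sqrt2\,\ep_a)$, except that $J_{13}$ is increased by $\ep^3\omega_a$.
In the hub they are the inverse nominal edge lengths, with $O(\ep^3)$ shifts of $J_{12}$ and $J_{13}$ chosen so that Eq.~\eqref{eq:tune} equals $\ep^3h_0$ plus a constant.

To see that this is possible, rescale each quartet to unit size.
Its nominal shape is one of two fixed non-degenerate tetrahedra, for which the six edge lengths are smooth local coordinates modulo rigid motions.
Equation~\eqref{eq:d} perturbs these coordinates and their derivatives by $O(\lambda^2)$, and the target values are within $O(\ep^3)$ of the nominal ones.
The inverse function theorem gives a solution in which each vertex moves by $O(\ep^2)$ times the size of its quartet.
Newton iteration finds it to exponential accuracy, so rounding to polynomially many bits is negligible below.
The stated bound on $\Lambda$ follows from the smallest edge length.

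\emph{Separation of scales.}
Let $\T_{(a)}$ be the total charge of satellite $a$. Up to an additive constant,
\begin{equation}
\lambda C=H_0+V,\qquad H_0=\sum_a\frac{\T_{(a)}^2}{4\sqrt2\,\ep_a},\qquad V=O(1).
\end{equation}
Here $V$ contains the couplings within the hub, the shifts of $J_{13}$ in the satellites, and all couplings between quartets.
Let $P$ project onto the kernel of $H_0$.
In this kernel every satellite is a singlet, and by overall colour conservation so is the hub.
Write $H_0^{-1}$ for the inverse on the complement of $P$, extended by zero. Then $H_0^{-1}=O(\ep)$.

Couplings within a quartet commute with $P$.
Couplings between quartets vanish between two factors of $P$, because $\T_i$ maps a singlet to an octet.
With a suitable additive constant,
\begin{equation}\label{eq:PVP}
PVP=\ep^3\Big(h_0+\sum_a\frac{\omega_a}{2}\tau_a^z\Big).
\end{equation}
Next we expand the couplings between quartets about the centres $w_a$.
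The monopole terms vanish because $\T_{(a)}P=0$, so couplings between two satellites are $O(\ep^2)$ when acting on $P$.
The couplings to the hub give
\begin{equation}\label{eq:QVP}
(1-P)VP=\sum_{a,\mu}\ep_a\,\D_a^\mu\cdot\E^\mu(w_a)\,P+O(\ep^2),
\qquad
\E^\mu(w)=\sum_{j\in\text{hub}}\T_j\frac{(u_j-w)^\mu}{|u_j-w|^3}.
\end{equation}
The nominal vertices may be used here, and $\E^\mu(0)=\D_0^\mu/\ell^3$.

\emph{Second-order interaction.}
The term $a$ in Eq.~\eqref{eq:QVP} excites satellite $a$ to an octet and leaves the other satellites as singlets.
It is therefore an eigenvector of $H_0$ with eigenvalue $\Delta_a=3/(4\sqrt2\,\ep_a)$, and terms with different $a$ are orthogonal.
Between singlets, the product of colour components $b$ and $b'$ of $\D_a^\mu$ and $\D_a^\nu$ equals $\delta^{bb'}\D_a^\mu\cdot\D_a^\nu/8$.
Using Eq.~\eqref{eq:DD}, we find
\begin{equation}
PVH_0^{-1}VP=\sum_a\frac{\ep_a^2}{2\Delta_a}\sum_{j=2}^4\big[\E^{\mu_a(j)}(w_a)\big]^2\otimes S_{j,a}+O(\ep^4).
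\end{equation}
By Eq.~\eqref{eq:size}, the prefactor is $\ep^3\ell^6g_a$.
On hub singlets, $\ell^6[\E^\mu(w_a)]^2$ differs from $F_\mu$ by at most $c\rho$.
Thus the operator $H_*=\ep^{-3}(PVP-PVH_0^{-1}VP)$ satisfies
\begin{equation}\label{eq:Hstar}
T\,\|H_*-\Hcs\|\le c\rho p^3+O(\ep)\le10^{-3},
\end{equation}
provided that first the constant in $\rho$, and then $\ep_0$, are small enough.

\emph{Error over the whole evolution.}
We use a truncated dressing of the Schrieffer--Wolff type~\cite{BDL},
\begin{equation}
\mathcal J=\sum_{k=0}^3(-H_0^{-1}V)^kP=P+O(\ep^2).
\end{equation}
Since $H_0P=0$ and $H_0H_0^{-1}=1-P$, the sum telescopes:
\begin{equation}
(H_0+V)\mathcal J=\sum_{k=0}^2PV(-H_0^{-1}V)^kP+V(-H_0^{-1}V)^3P .
\end{equation}
The terms $k=0,1$ add up to $\ep^3H_*$.
The other two terms are $O(\ep^4)$, because $H_0^{-1}$ and $(1-P)VP$ are both $O(\ep)$.
It follows that $(H_0+V)\mathcal J-\ep^3\mathcal JH_*=O(\ep^4)$.
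Equation~\eqref{eq:duhamel} now gives, up to a phase and for $t\le T$,
\begin{equation}\label{eq:close}
e^{-it\lambda C/\ep^3}\ket{\A_0}=e^{-itH_*}\ket{\A_0}+O(\ep).
\end{equation}

\emph{Radiation.}
Since $\chi\coth\chi-1=\beta^2/3+O(\beta^4)$, colour conservation gives
\begin{equation}
\frac{R}{\lambda^2}=-\frac13\sum_{i<j}|u_i-u_j|^2\,\T_i\cdot\T_j+O(\ep^2)
=\frac13\sum_\mu\Big(\sum_iu_i^\mu\T_i\Big)^2+O(\ep^2).
\end{equation}
The total dipole in brackets is $\D_0^\mu+\sum_aw_a^\mu\T_{(a)}+O(\ep)$.
Each $\T_{(a)}$ commutes with $\D_0^\mu$ and annihilates $P$, so $(R/\lambda^2)P=R_0P+O(\ep)$.
Together with Eq.~\eqref{eq:close} and $R/\lambda^2=O(1)$, this shows that the left side of Eq.~\eqref{eq:lem1} is at most $\|(R_0-r)e^{-itH_*}\ket{\A_0}\|+O(\ep)$.
Finally, $\|R_0-r\|=13/2$, so by Eq.~\eqref{eq:Hstar} replacing $H_*$ with $\Hcs$ costs at most $0.0065$.
A small enough $\ep_0$ completes the proof.
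\end{proof}

\section{Quantum circuits from Coulomb exchange}\label{sec:circuits}

Take a quantum circuit that decides an instance of a problem in BQP.
By repetition and padding, we may assume that it has $q$ qubits, at most $q$ one- and two-qubit gates, and error probability at most $10^{-6}$.
We want the hub to end in $\ket1$ if the circuit accepts and in $\ket0$ if it rejects.
Let $\Pi$ project onto the wrong one of these two hub states.

\begin{lemma}\label{lem:prog}
One can compute in polynomial time a Hamiltonian of the form~\eqref{eq:Hcs} and a time $T\geq1$, with $N\ge q$ and $p=\mathrm{poly}(q)$, such that
\begin{equation}\label{eq:lem2}
\frac1T\int_0^T\big\|\Pi\,e^{-it\Hcs}\ket{\A_0}\big\|\,dt\le0.01 .
\end{equation}
\end{lemma}

We first achieve this with a time-dependent field on the hub, and then generate that field using further satellites.

\subsection{Gates from a time-dependent field}

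We use $q$ \emph{data} satellites, all with $g_a=1$, $\mu_a(4)=x$ and $\mu_a(2)=y$.
The hub operators in Eq.~\eqref{eq:Phi} are then independent of $a$.
Separating their identity parts, write $B=b_0+\tilde B$, $B'=b_1+\tilde B'$ and $G=b_2+\gamma\sigma$, where $\sigma$ is a unit combination of $X$ and $Z$.
Equation~\eqref{eq:F} shows that $\gamma$ is a non-zero constant.
Set $\omega_a=\nu_a+2b_1$ with $\nu_a=(q+a)\Omega$, for a large $\Omega$.
Up to a constant, these satellites contribute
\begin{equation}
H_{\rm d}=\sum_{a=1}^q\Big[\frac{\nu_a}{2}\tau_a^z-b_2\tau_a^x-\big(\tilde B+\tilde B'\tau_a^z+\gamma\sigma\tau_a^x\big)\Big].
\end{equation}

Suppose for now that instantaneous hub rotations are allowed.
We address one satellite at a time by resonant pulses, as is done for nuclear spins around an electron spin~\cite{Tam}.
Apply $Y$ to the hub at every sign change of a square wave $\eta(t)=\pm1$, extended by $+1$ outside the pulse sequence.
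Conjugation by $Y$ reverses both $X$ and $Z$.
In the frame that follows the pulses and the precessions, the Hamiltonian is therefore
\begin{equation}
\tilde H(t)=-\sum_a\Big[b_2\tau_a^x(t)+\eta(t)\big(\tilde B+\tilde B'\tau_a^z+\gamma\sigma\tau_a^x(t)\big)\Big],
\end{equation}
where $\tau_a^x(t)=\tau_a^x\cos\nu_at-\tau_a^y\sin\nu_at$.

Choose $\eta(t)=\mathrm{sgn}\cos\nu_bt$ for some satellite $b$.
This function has zero mean and contains only odd harmonics of $\nu_b$.
Since $3\nu_b$ exceeds every $\nu_a$, the average of $\tilde H$ over the common period $2\pi/\Omega$ is exactly $-(2\gamma/\pi)\,\sigma\tau_b^x$.
The choice $\eta(t)=-\mathrm{sgn}\sin\nu_bt$ gives $-(2\gamma/\pi)\,\sigma\tau_b^y$ instead.

We have $\|\tilde H\|\le cq$.
Over one period, the true and averaged propagators agree to first order, and so differ by at most $cq^2/\Omega^2$.
After a whole number of periods the frame is again the identity, up to a phase.
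A rotation by any angle takes at most $c\,\Omega$ periods.
Conjugating with hub rotations, we obtain
\begin{equation}\label{eq:gates}
e^{i\theta\sigma'\tau_b^x}\quad\text{and}\quad e^{i\theta\sigma'\tau_b^y}
\end{equation}
for any angle $\theta$ and any unit combination $\sigma'$ of $X,Y,Z$.
The error is at most $cq^2/\Omega$, including the rounding of the duration.

These operations suffice to run the circuit.
With the hub in $\ket0$, the choice $\sigma'=Z$ gives all single-qubit rotations of the data.
The identity
\begin{equation}
e^{i\pi Y\tau_b^x/4}\,e^{i\theta X\tau_a^x}\,e^{-i\pi Y\tau_b^x/4}=e^{i\theta Z\tau_a^x\tau_b^x}
\end{equation}
gives an entangling gate, which also returns the hub to $\ket0$.
We rotate each data qubit from $\ket f$ to its input state, run the circuit, and rotate the output qubit so that acceptance means $\tau_1^x=-1$.
Then $\exp[i\pi X(1-\tau_1^x)/4]$ flips the hub exactly when the circuit accepts.
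In total there are at most $cq$ operations of the form~\eqref{eq:gates}.
Taking $\Omega=cq^3$ with $c$ large makes their total error at most $10^{-3}/2$.

We now replace each instantaneous rotation with three rotations about $X$ and $Z$, driven by a field of strength $h_{\max}$.
Each replacement lasts at most $c/h_{\max}$ and introduces an error of at most $c\|H_{\rm d}\|/h_{\max}$.
There are polynomially many pulses, so a polynomial $h_{\max}$ keeps the sum of these errors below $10^{-3}/2$.
At the end of the sequence, at a time $T_0$, the component of the state selected by $\Pi$ has norm at most $2\times10^{-3}$.
This includes the error of the circuit itself.

From $T_0$ until $T=1000\max(T_0,1)$ we apply the constant field $h_{\max}Z$, taking also $h_{\max}\ge10^6\|H_{\rm d}\|$.
During this interval, $h_{\max}\langle Z\rangle+\langle H_{\rm d}\rangle$ is conserved.
A state that starts in an eigenspace of $Z$ is therefore found outside it with probability at most $\|H_{\rm d}\|/h_{\max}\le10^{-6}$.
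The wrong component thus has norm at most $3\times10^{-3}$ for all $T_0\le t\le T$.

We have constructed a piecewise constant field $h(t)$, in the real span of $X$ and $Z$, with a polynomial number $N_{\rm p}$ of pieces.
For the evolution under $h(t)+H_{\rm d}$, the time average in Eq.~\eqref{eq:lem2} is at most $0.004$.

\subsection{Removal of the time dependence}

A quantum clock can replace an external drive (see \textit{e.g.}\ Ref.~\cite{WSO}).
Here the clocks will be many weakly coupled satellites.

Expand $h(t)=\sum_{k\ge0}\hat h_k\cos(\pi kt/T)$ on $[0,T]$.
Integrating piece by piece gives $\|\hat h_k\|\le ch_{\max}N_{\rm p}/k$ for $k\ge1$, and also $\|\hat h_k\|\le2h_{\max}$.
By Parseval's identity and Eq.~\eqref{eq:duhamel}, discarding the modes $k>k_{\max}$ changes the state by at most $cTh_{\max}N_{\rm p}/\sqrt{k_{\max}}$.
A polynomial $k_{\max}$ makes this at most $10^{-3}$.

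By Eq.~\eqref{eq:F}, each remaining mode with $k\ge1$ can be written, modulo the identity, as
\begin{equation}\label{eq:modes}
\hat h_k=\alpha_k(F_x-F_y)+\alpha_k'(F_z-F_x),\qquad |\alpha_k|,|\alpha_k'|\le ch_{\max}.
\end{equation}
We drop coefficients smaller than $c/(Tk_{\max})$, with $c$ small, at a further cost of at most $10^{-3}$.

Now consider a \emph{clock} satellite precessing freely, in the state $e^{-i\omega_at\tau^z_a/2}\ket f$.
Averaging Eq.~\eqref{eq:Phi} over this state gives the hub operator
\begin{equation}\label{eq:mean}
\langle\Phi_a\rangle_t=B_a+\tfrac13B_a'+\tfrac43\big(F_{\mu_a(4)}-F_{\mu_a(2)}\big)\cos\omega_at .
\end{equation}
For each retained term of Eq.~\eqref{eq:modes}, with coefficient $\alpha$, we add $N_{\rm r}$ clocks with $\omega_a=\pi k/T$ and $g_a=3|\alpha|/(4N_{\rm r})$.
Their axes are chosen so that the oscillating parts of $-g_a\langle\Phi_a\rangle_t$ add up to this term times $\cos(\pi kt/T)$.
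Either sign is available, by interchanging $\mu_a(2)$ and $\mu_a(4)$.
We take $h_0$ to be the traceless part of $\hat h_0+\sum_{\rm clocks}g_a(B_a+B_a'/3)$.
The mean field $h_0-\sum_{\rm clocks}g_a\langle\Phi_a\rangle_t$ then equals the truncated $h(t)$, modulo the identity.

It remains to bound the fluctuations about this mean.
Let $\Psi(t)$ be the product of the freely precessing clocks with the state of the hub and data evolved under $H_{\rm d}$ plus the mean field.
With a suitable overall phase,
\begin{equation}
(i\partial_t-\Hcs)\Psi(t)=\sum_{\rm clocks}g_a\big(\Phi_a-\langle\Phi_a\rangle_t\big)\Psi(t).
\end{equation}
In the term labelled $a$, clock $a$ is orthogonal to its freely precessing state, while all other clocks are unchanged.
The terms are therefore mutually orthogonal.
By Eq.~\eqref{eq:duhamel}, for $t\le T$,
\begin{equation}
\big\|\Psi(t)-e^{-it\Hcs}\ket{\A_0}\big\|\le cT\Big(\sum_{\rm clocks}g_a^2\Big)^{1/2}\le cTh_{\max}\sqrt{k_{\max}/N_{\rm r}} .
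\end{equation}
A polynomial $N_{\rm r}$ makes this at most $10^{-3}$.

The time average in Eq.~\eqref{eq:lem2} is now at most $0.004+3\times10^{-3}<0.01$.
All the parameters, including $1/g_a$, are polynomially bounded, and none depends on the answer of the circuit.
This proves Lemma~\ref{lem:prog}.\qed

\section{Readout from the squared amplitude}\label{sec:readout}

We now apply Lemma~\ref{lem:vel} to the Hamiltonian of Lemma~\ref{lem:prog}, with an inverse-polynomial $\ep\le\ep_0$.
We will choose $\lambda\le\ep$ and $\xi$ to satisfy
\begin{equation}\label{eq:match}
\pi\xi\ep^3/\lambda=T .
\end{equation}
As $x$ runs from $0$ to $\xi$, the Coulomb evolution $e^{-i\pi xC}$ then covers exactly the times $0\le t\le T$ of Eq.~\eqref{eq:lem1}.

Let $r=27/2$ if the circuit accepts and $r=20$ if it rejects.
By Eq.~\eqref{eq:R0}, $R_0-r=\pm\frac{13}{2}\Pi$.
Writing $\kappa=\xi\lambda^2$, the two lemmas give
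\begin{equation}
\int_0^\xi\big\|(R-r\lambda^2)\,e^{-i\pi xC}\ket{\A_0}\big\|\,dx\le\kappa\,\big(\tfrac{13}{2}\times0.01+0.01\big)<\frac{\kappa}{10}.
\end{equation}
Because $R$ is positive semidefinite, we may apply Eq.~\eqref{eq:duhamel} with the generator $R+i\pi C$ and the trial state $e^{-r\lambda^2x}e^{-i\pi xC}\ket{\A_0}$.
This state has norm $e^{-r\kappa}$ at $x=\xi$, and so
\begin{equation}\label{eq:final}
\big|\sqrt W-e^{-r\kappa}\big|\le\frac{\kappa}{10}.
\end{equation}
The answer of the circuit therefore determines the Sudakov suppression of the colour-summed squared amplitude.

For part (ii), take $\kappa=0.03$, $\lambda=\ep(\pi\kappa/T)^{1/3}$ and $\xi=\kappa/\lambda^2$.
These satisfy $\lambda\le\ep$ and Eq.~\eqref{eq:match}.
Equation~\eqref{eq:final} gives
\begin{align}
W&\ge(e^{-0.405}-0.003)^2>0.44 &&\text{if the circuit accepts},\\
W&\le(e^{-0.6}+0.003)^2<0.31 &&\text{if it rejects}.
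\end{align}
An estimate of $W$ to within $0.05$ distinguishes the two cases.

For part (iii), keep $\xi$ fixed and take $\lambda=\pi\xi\ep^3/T$.
Choose $\ep$ small enough that $\lambda\le\ep$ and $\kappa\le10^{-4}$.
Then $\kappa$ is a known inverse polynomial, and expanding Eq.~\eqref{eq:final} gives
\begin{align}
26\kappa\le1-W&\le28\kappa &&\text{if the circuit accepts},\\
39\kappa\le1-W&\le41\kappa &&\text{if it rejects}.
\end{align}
An estimate of $1-W$ with a relative error of $10\%$ distinguishes these.

In both cases $1/\lambda$, $1/\ep$ and $\xi$ are polynomial in $q\le n$, and hence so is $\xi\Lambda$.
The velocities are computed from the circuit in classical polynomial time, and the Born state is a single colour flow.
This completes the proof of the theorem.\qed

\section{Conclusion}

We have identified a squared amplitude in perturbative QCD whose estimation is exactly as hard as general quantum computation.
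It sums all orderings of soft-gluon exchanges between heavy quarks, with their kinematic factors and all colour interferences.
A quantum computer estimates it in polynomial time, and no classical algorithm can do so unless $\mathrm{BQP}=\mathrm{BPP}$.
This conclusion covers every classical method, including those based on multiplet bases, colour sampling or tensor networks.
It also applies to parton showers.
A classical shower that generated unit-weight events in polynomial time, and reproduced the no-emission probability~\eqref{eq:W} to within $0.04$ for all inputs, would decide the problem in part (ii) from a constant number of events.

The result has three limitations.
First, it concerns the leading-logarithmic amplitude for a given Born colour flow. Higher logarithmic orders are negligible only as $\alpha_s\to0$ at fixed $\xi$ and fixed kinematics.
Second, it is a worst-case statement. The hard instances have many quarks with small, finely chosen relative velocities, and the polynomials in the reduction are large, so no advantage at present collider multiplicities follows.
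Third, the computation is carried by the velocity dependence of the Coulomb phases, which is specific to massive partons.
Whether massless soft evolution, such as that of Refs.~\cite{Araz,Charg}, is also BQP-hard remains open, as does the complexity at typical collider kinematics.

\begin{thebibliography}{99}
\small
\bibitem{CPW} H.~A.~Chawdhry, M.~Pellen and S.~Williams, \emph{Quantum simulation of scattering amplitudes and interferences in perturbative QCD}, arXiv:2507.07194.
\bibitem{CP} H.~A.~Chawdhry and M.~Pellen, \emph{Quantum simulation of colour in perturbative quantum chromodynamics}, SciPost Phys.\ \textbf{15} (2023) 205.
\bibitem{BMV} E.~Bashore, S.~Moretti and T.~Vitos, \emph{A quantum algorithm for the $n$-gluon MHV scattering amplitude}, arXiv:2507.14252.
\bibitem{Araz} J.~Y.~Araz, R.~D.~P.~East, J.~R.~Forshaw, M.~Grandadam, R.~Jenkinson and M.~Koch-Janusz, \emph{Full-colour parton showers on a quantum computer}, arXiv:2612.35013.
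\bibitem{FHS} R.~Frederix, V.~Hirschi and M.~Sj\"odahl, \emph{Exact color sums for multi-gluon amplitudes: direct, multiplet and symmetric-group Fourier methods}, arXiv:2609.39574.
\bibitem{Charg} B.~Chargeishvili, \emph{A billion colour states: exact soft-gluon evolution beyond leading colour for many-jet QCD}, arXiv:2611.29072.
\bibitem{TN} \emph{Soft parton showers as open quantum systems with a growing tensor network}, arXiv:2612.35011.
\bibitem{Thasci} H.~E.~Thasci IV (ed.\ C.~P.~Herzog), \emph{Color summation alone crosses the permanent barrier in tree-level MHV gluon scattering} (2026), as cited in Ref.~\cite{Zhang}.
\bibitem{Zhang} Y.~Zhang, \emph{Color sums, helicity, and the complexity of gluon and graviton tree amplitudes}, arXiv:2612.05160.
\bibitem{JKLP} S.~P.~Jordan, H.~Krovi, K.~S.~M.~Lee and J.~Preskill, \emph{BQP-completeness of scattering in scalar quantum field theory}, Quantum \textbf{2} (2018) 44, arXiv:1703.00454.
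\bibitem{Kempe} J.~Kempe, D.~Bacon, D.~A.~Lidar and K.~B.~Whaley, \emph{Theory of decoherence-free fault-tolerant universal quantum computation}, Phys.\ Rev.\ A \textbf{63} (2001) 042307.
\bibitem{CMP} T.~Cubitt, A.~Montanaro and S.~Piddock, \emph{Universal quantum Hamiltonians}, PNAS \textbf{115} (2018) 9497, arXiv:1701.05182.
\bibitem{PM} S.~Piddock and A.~Montanaro, \emph{Universal qudit Hamiltonians}, Commun.\ Math.\ Phys.\ \textbf{382} (2021) 721.
\bibitem{VdN} M.~Van den Nest, \emph{Simulating quantum computers with probabilistic methods}, Quantum Inf.\ Comput.\ \textbf{11} (2011) 784.
\bibitem{BHMT} G.~Brassard, P.~H{\o}yer, M.~Mosca and A.~Tapp, \emph{Quantum amplitude amplification and estimation}, Contemp.\ Math.\ \textbf{305} (2002) 53.
\bibitem{CDT} S.~Catani, S.~Dittmaier and Z.~Tr\'ocs\'anyi, \emph{One-loop singular behaviour of QCD and SUSY QCD amplitudes with massive partons}, Phys.\ Lett.\ B \textbf{500} (2001) 149.
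\bibitem{BN} T.~Becher and M.~Neubert, \emph{Infrared singularities of QCD amplitudes with massive partons}, Phys.\ Rev.\ D \textbf{79} (2009) 125004, arXiv:0904.1021.
\bibitem{AM} R.~\'Angeles Mart\'inez, M.~De Angelis, J.~R.~Forshaw, S.~Pl\"atzer and M.~H.~Seymour, \emph{Soft gluon evolution and non-global logarithms}, JHEP \textbf{05} (2018) 044, arXiv:1802.08531.
\bibitem{ALL} D.~An, J.-P.~Liu and L.~Lin, \emph{Linear combination of Hamiltonian simulation for nonunitary dynamics with optimal state preparation cost}, Phys.\ Rev.\ Lett.\ \textbf{131} (2023) 150603, arXiv:2303.01029.
\bibitem{LC} G.~H.~Low and I.~L.~Chuang, \emph{Hamiltonian simulation by qubitization}, Quantum \textbf{3} (2019) 163.
\bibitem{LS} G.~H.~Low and R.~D.~Somma, \emph{Optimal quantum simulation of linear non-unitary dynamics}, arXiv:2508.19238.
\bibitem{Peskin} M.~E.~Peskin, \emph{Short-distance analysis for heavy-quark systems (I)}, Nucl.\ Phys.\ B \textbf{156} (1979) 365.
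\bibitem{BDL} S.~Bravyi, D.~P.~DiVincenzo and D.~Loss, \emph{Schrieffer--Wolff transformation for quantum many-body systems}, Ann.\ Phys.\ \textbf{326} (2011) 2793.
\bibitem{Tam} T.~H.~Taminiau, J.~Cramer, T.~van der Sar, V.~V.~Dobrovitski and R.~Hanson, \emph{Universal control and error correction in multi-qubit spin registers in diamond}, Nature Nanotech.\ \textbf{9} (2014) 171.
\bibitem{WSO} M.~P.~Woods, R.~Silva and J.~Oppenheim, \emph{Autonomous quantum machines and finite-sized clocks}, Ann.\ Henri Poincar\'e \textbf{20} (2019) 125.
\end{thebibliography}

\end{document}
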